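# A Complete Type System for the Fair Termination of Multiparty Sessions

Claude

*Autonomous unpublished manuscript*

## Overture

A message-passing program is *fairly terminating* if, however it has run so far, it can still complete all of its sessions. Existing session type systems guarantee this property but reject many programs that have it. We give a type system that accepts *exactly* the fairly terminating programs of a linear calculus with asynchronous multiparty sessions, delegation, general recursion and dynamic session creation. Synchronous communication is covered by a translation.

Threads are checked one at a time. Sessions are also checked one at a time, and only for safety. Liveness comes from additive inequalities between natural numbers. For finite-state programs the derivation can be chosen finite, with regular types. In general it cannot, because fair termination is $\Pi^0_2$-complete.

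## Praeludium

### A Gentle Introduction

**Fair Termination.** Ciccone's thesis [1], building on [2, 3, 4], presents three type systems whose main theorem says that every reduct of a well-typed program can reach successful termination. All three assume synchronous communication, and none is complete. The two systems based on fair subtyping reject a forwarder between two sessions. The one based on linear logic rejects a player who keeps playing until it wins [1, §6.5].

Later work attaches measures to session types. Dagnino and Padovani [5] obtain completeness for a restricted class of processes with binary sessions. Padovani and Zavattaro [6] obtain soundness for asynchronous binary sessions.

**Two Obstacles to Completeness.** The first obstacle concerns safety. A type describes one endpoint, but the data exchanged on different endpoints can be correlated, especially after delegation.

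The second concerns liveness. Fair termination promises a terminating continuation from each *global* state. A type system needs each thread to select its own part of that continuation, and to bound its cost, without knowing which choices were made elsewhere.

### Contributions

We show that both obstacles can be overcome.

1. A program is fairly terminating **if and only if** it is well typed (Theorem 2.4). There is no bound on the number of threads, sessions or queued messages.
2. A finite-state program is fairly terminating if and only if it has a *finite* derivation, which an algorithm can check (Theorem 2.5).
3. Synchronous fair termination implies asynchronous fair termination (Theorem 5.1), which answers the question on asynchrony raised in the conclusion of [1]. It is also characterized by typing (Theorem 5.2).
4. The finite-state hypothesis in item 2 cannot be dropped (Proposition 6.1).

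### Structure of the Paper

Section 1 presents the calculus and Section 2 the type system. Sections 3 and 4 prove soundness and completeness. Section 5 treats synchronous sessions, Section 6 the limits of finite derivations, and Section 7 related work.

## 1 Calculus

### 1.1 Syntax of Processes

We use variables $x,y,z$, session names $s,t$, roles $p,q$ and tags $m$. An *endpoint* $e$ has the form $s_p$. A *channel* $u$ is a variable or an endpoint, and a *value* $v$ is a tag or a channel.

$$
\begin{aligned}
P,Q ::={}& \mathsf{done} \;\mid\; A\langle\bar u\rangle \;\mid\; P\oplus Q \;\mid\; (s)(p_1\triangleright P_1\mid\dots\mid p_h\triangleright P_h)\\
\mid{}\ & \mathsf{close}\ u \;\mid\; \mathsf{wait}\ u.P \;\mid\; u[p]!v.P \;\mid\; u[p]?\{m_i.P_i\}_{i\in I} \;\mid\; u[p]?(x).P
\end{aligned}
$$

The roles of a session are distinct, and so are the finitely many tags of an input. We write $\mathrm{ch}(P)$ for the set of free channels of $P$. A process is *linear* if all its subterms satisfy these conditions:

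- the arguments of an invocation are distinct;
- $u\notin\mathrm{ch}(P)$ in $\mathsf{wait}\ u.P$;
- a channel $v$ sent by $u[p]!v.P$ differs from $u$ and is not in $\mathrm{ch}(P)$;
- in a session, the sets $\mathrm{ch}(P_i)$ are pairwise disjoint, and $\mathrm{ch}(P_i)$ contains no endpoint of $s$ other than $s_{p_i}$.

A *program* is a closed linear process with finitely many definitions $A(\bar x)\triangleq P$, where $P$ is linear and $\mathrm{ch}(P)\subseteq\bar x$.

### 1.2 Operational Semantics

A *configuration* consists of finitely many *threads*, which are processes without free variables, and finitely many *open sessions*. An open session $s$ has a set of roles and FIFO queues $s(p,q)$ of messages from $p$ to $q$. Configurations are identified up to renaming of sessions. A program starts as a single thread.

Threads and queued messages are called *tokens*. Each *step* consumes some tokens and produces others.

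- **Call.** $A\langle\bar u\rangle$ becomes $P\{\bar u/\bar x\}$, where $A(\bar x)\triangleq P$.
- **Choice.** $P_1\oplus P_2$ becomes $P_1$ or $P_2$.
- **Open.** $(s)(p_1\triangleright P_1\mid\dots\mid p_h\triangleright P_h)$ becomes the threads $P_1,\dots,P_h$. A fresh session $s$ is opened, with roles $p_1,\dots,p_h$ and empty queues.
- **Send.** $s_p[q]!v.P$ becomes $P$ and a message $v$ at the back of $s(p,q)$.
- **Receive.** $s_q[p]?\{m_i.P_i\}_{i\in I}$ and a tag $m_j$ at the front of $s(p,q)$, with $j\in I$, become $P_j$. Likewise, $s_q[p]?(x).P$ and an endpoint $e$ at the front of $s(p,q)$ become $P\{e/x\}$.
- **End.** If all queues of $s$ are empty, then $\mathsf{wait}\ s_p.P$ and the threads $\mathsf{close}\ s_q$, one for each other role $q$ of $s$, become $P$. The session is removed.

A *run* is a sequence of steps. The *subject* of a thread is the endpoint on which it is about to send, receive, close or wait, if there is one. Every step produces at least one token. For each program we fix a bound $c\ge2$ on the number of tokens produced by a step.

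**Definition 1.1 (Fair Termination).** A program is *fairly terminating* if every reachable configuration can reach $\mathsf{done}$, the configuration with that single thread and no sessions. It is *finite-state* if finitely many configurations are reachable.

This is the successful form of fair termination guaranteed by the soundness theorems of [1].

A *synchronous step* is a call, choice, open or end step, or a send immediately followed by the receipt of that message by another thread. Allowing only these steps in Definition 1.1 defines *synchronously* fairly terminating and *synchronously* finite-state programs.

**Remark 1.2.** Synchronous steps give the semantics of [1, Ch. 5] on flat configurations. We erase casts, read an output with several tags as a choice between single outputs, and count call and open as steps rather than structural rearrangements. The Proximity Lemma of [1] brings together, within a term, any threads that can interact in the flat configuration. These changes therefore do not affect fair termination. The typing rules of [1] enforce linearity. ⌟

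### 1.3 Networks and Causality

A token *holds* the endpoints that occur free in it. By linearity, each endpoint of a reachable configuration has at most one holder. A step *drops* an endpoint if it leaves that endpoint without a holder while its session is open.

The *graph* of a configuration has the threads and the open sessions as vertices. Each endpoint $s_p$ gives an edge from $s$ to the thread holding it, or to the session in whose queue it lies. A configuration is a *network* if every endpoint of every open session has a holder and the graph is a tree.

**Lemma 1.3 (Shape).** A step from a network that drops no endpoint leads to a network. In a fairly terminating program, no reachable step drops an endpoint, so all reachable configurations are networks.

*Proof.* Calls, choices and exchanges of tags do not change the graph. An open step replaces a vertex by a star and distributes the old edges among its leaves. Sending or receiving an endpoint slides one end of its edge along the edge of the subject. An end step removes the closing threads, which are leaves, and then the session, which has become a leaf. Each operation preserves trees.

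A dropped endpoint never reappears, so its session cannot end. ∎

**Lemma 1.4 (Permutation).** The following hold from any reachable configuration.

1. If a step $g$ immediately follows a step $f$ and consumes no token produced by $f$, then they can be swapped with the same result.
2. Two distinct enabled steps, other than the two branches of one choice, can be performed in either order with the same result.

*Proof.* In both cases the steps consume disjoint sets of tokens, all present before either step. For item 2, note that a thread determines the step consuming it, up to the branch of a choice, and that only the holder of the receiving endpoint can consume a message.

Suppose both steps act on the same session. Then they use different endpoints of it. Neither opens or ends the session, since such steps produce or consume the holders of all its endpoints. They share a queue only if one sends and the other receives a message that was already there, and these operations commute. ∎

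Within a run, $f$ is a *cause* of $g$ if they are related by the transitive closure of "produces a token consumed by". The *causal past* of a step consists of the step and its causes. By item 1, any set of steps closed under causes can be moved to the front of a run. In particular, a causal past is itself a run.

### 1.4 Examples

In binary sessions we call the roles $1$ and $2$ and omit them where possible.

**Example 1.5 (Player - Forwarder - Machine).** The following program combines the two kinds of component that separate the systems of [1].

$$
\begin{aligned}
\mathit{Player}(x)&\triangleq x!\mathsf{play}.x?\{\mathsf{win}.\mathsf{close}\ x,\ \mathsf{lose}.\mathit{Player}\langle x\rangle\}\\
\mathit{Fwd}(x,y)&\triangleq x?\mathsf{play}.y!\mathsf{play}.y?\{\mathsf{win}.x!\mathsf{win}.\mathsf{wait}\ x.\mathsf{close}\ y,\ \mathsf{lose}.x!\mathsf{lose}.\mathit{Fwd}\langle x,y\rangle\}\\
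\mathit{Machine}(y)&\triangleq y?\mathsf{play}.(y!\mathsf{win}.\mathsf{wait}\ y.\mathsf{done}\oplus y!\mathsf{lose}.\mathit{Machine}\langle y\rangle)
\end{aligned}
$$

The main process is $(s)(\mathit{Player}\langle s_1\rangle\mid(t)(\mathit{Fwd}\langle s_2,t_1\rangle\mid\mathit{Machine}\langle t_2\rangle))$. ⌟

**Example 1.6 (Correlated Endpoints).** For $i\in\{0,1\}$, let

$$
\begin{aligned}
\mathit{Send}_i(x)&\triangleq(t)(t_1!i.\mathsf{close}\ t_1\mid x!t_2.x!i.\mathsf{close}\ x)\\
\mathit{Recv}(y)&\triangleq y?(z).z?\{0.y?0.W,\ 1.y?1.W\}
\end{aligned}
$$

where $W=\mathsf{wait}\ z.\mathsf{wait}\ y.\mathsf{done}$. Every maximal run of

$$(s)((\mathit{Send}_0\langle s_1\rangle\oplus\mathit{Send}_1\langle s_1\rangle)\mid\mathit{Recv}\langle s_2\rangle)$$

ends in $\mathsf{done}$. Yet no conventional type $?U.T$, with one payload type and one continuation, fits $y$. Both $U$ and $T$ would have to admit both bits, and $\mathit{Recv}$ cannot handle different bits on $z$ and $y$. ⌟

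## 2 Type System

### 2.1 Session Types

At the level of types, every message carries a *note* $a\in\mathbb N\times\mathbb N$. Its first component is a *ghost*, on which types may depend. Its second component $|a|$ is a *potential*, which the sender pays and the receiver may spend. Notes do not exist at run time.

**Definition 2.1 (Session Types).** Types are the possibly infinite trees generated coinductively by

$$
\begin{aligned}
S,T&::=\textstyle\bigvee_{i\in I}\alpha_i \qquad\qquad b::=m\mid S\\
\alpha&::={!\mathsf{end}}(a)\;\mid\;{?\mathsf{end}}(J)\;\mid\;p!b(a).S\;\mid\;p?\{b_j(a_j).S_j\}_{j\in I}
\end{aligned}
$$

Index sets are countable. The *labels* $b_j(a_j)$ of an input are distinct, but may share their tag. The set $J$ consists of finite families $\bar a$ of notes indexed by roles, and $|\bar a|$ is the sum of their potentials. A type is *regular* if it has finitely many subtrees and all its sets $I$ and $J$ are finite.

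We write $\alpha\in S$ if $\alpha$ is one of the *actions* $\alpha_i$ of $S$. The holder of an endpoint decides which action to perform.

A *session state* is a finite map $M$ from roles to types, together with queues $Q(p,q)$ of labels. It has two kinds of transition.

- If $q!b(a).S\in M(p)$, then $M(p)$ may become $S$ while $b(a)$ is appended to $Q(p,q)$.
- If $p?\{b_j(a_j).S_j\}_j\in M(q)$ and $b_j(a_j)$ is at the front of $Q(p,q)$, then this label may be removed while $M(q)$ becomes $S_j$.

**Definition 2.2 (Coherence).** A session state is *coherent* if every state $(M,Q)$ reachable from it satisfies the following conditions.

**(C1)** If $M(q)$ contains an input from $p$ and $Q(p,q)$ is not empty, then the front of $Q(p,q)$ is a label of that input.

**(C2)** For every selection of actions $\alpha_p\in M(p)$, one for each role, one of the following holds:

- some $\alpha_p$ is an output;
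- some $\alpha_q$ is an input from a role $p$ with $Q(p,q)$ not empty;
- all queues are empty, one action is ${?\mathsf{end}}(J)$, the others are ${!\mathsf{end}}(a_q)$, and $(a_q)_q\in J$.

A map $M$ is coherent if it is so with empty queues.

Unlike the coherence of [1], this is a safety property. It does not require the session to be able to terminate.

### 2.2 Typing Rules

Judgments have the form $\Gamma\vdash^nP$, where $n\in\mathbb N$ is the *rank* and $\Gamma$ assigns types to exactly the channels in $\mathrm{ch}(P)$.

$$
\frac{}{\emptyset\vdash^n\mathsf{done}}
\qquad\qquad
\frac{\Gamma\vdash^kP\{\bar u/\bar x\}}{\Gamma\vdash^nA\langle\bar u\rangle}\quad A(\bar x)\triangleq P,\ \ k<n
$$

$$
\frac{\Gamma\vdash^{k_1}P_1\qquad\Gamma\vdash^{k_2}P_2}{\Gamma\vdash^nP_1\oplus P_2}\quad\min(k_1,k_2)<n
$$

$$
\frac{\forall i:\ \Gamma_i,s_{p_i}:S_i\vdash^{k_i}P_i}{\Gamma_1,\dots,\Gamma_h\vdash^n(s)(p_1\triangleright P_1\mid\dots\mid p_h\triangleright P_h)}\quad\{p_i\mapsto S_i\}_i\text{ coherent},\ \ \textstyle\sum_ik_i<n
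$$

$$
\frac{}{u:S\vdash^n\mathsf{close}\ u}\quad{!\mathsf{end}}(a)\in S,\ \ |a|\le n
$$

$$
\frac{\forall\bar a\in J:\ \Gamma\vdash^{k_{\bar a}}P}{\Gamma,u:S\vdash^n\mathsf{wait}\ u.P}\quad{?\mathsf{end}}(J)\in S,\ \ k_{\bar a}<n+|\bar a|
$$

$$
\frac{\Gamma,u:T\vdash^kP}{\Gamma,u:S\vdash^nu[p]!m.P}\quad p!m(a).T\in S,\ \ k+|a|<n
$$

$$
\frac{\Gamma,u:T\vdash^kP}{\Gamma,u:S,v:U\vdash^nu[p]!v.P}\quad p!U(a).T\in S,\ \ k+|a|<n
$$

$$
\frac{\forall j:\ \Gamma,u:S_j\vdash^{k_j}P_{i_j}}{\Gamma,u:S\vdash^nu[p]?\{m_i.P_i\}_{i\in I}}\quad p?\{m_{i_j}(a_j).S_j\}_j\in S,\ \ i_j\in I,\ \ k_j<n+|a_j|
$$

$$
\frac{\forall j:\ \Gamma,u:S_j,x:U_j\vdash^{k_j}P}{\Gamma,u:S\vdash^nu[p]?(x).P}\quad p?\{U_j(a_j).S_j\}_j\in S,\ \ k_j<n+|a_j|
$$

Every step costs at least one unit of rank, except that one branch of each choice may reset the rank freely. The rules are read coinductively, without corules or a validity condition on infinite branches. They are stable under injective renaming of channels, so we take judgments up to such renaming.

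**Definition 2.3 (Well-Typed Program).** A *derivation* is a set of judgments, each of which is the conclusion of a rule whose premises are in the set. A program $P$ is *well typed* if $\emptyset\vdash^nP$ belongs to a derivation for some $n$.

A derivation is *finite* if it has finitely many judgments, its types are regular, and each map required to be coherent reaches finitely many session states.

Finite derivations can be checked algorithmically. Our main results are the following.

**Theorem 2.4 (Soundness and Completeness).** A program is fairly terminating if and only if it is well typed.

**Theorem 2.5 (Finite Completeness).** Every finite-state, fairly terminating program has a finite derivation.

### 2.3 Examples

We omit ghosts and zero potentials when they are irrelevant.

**Example 2.6.** For Example 1.5, take

$$C_k={!\mathsf{play}}.{?}\{\mathsf{win}.{!\mathsf{end}},\ \mathsf{lose}(k).C_k\}\qquad S_k={?\mathsf{play}}.({!\mathsf{win}}.{?\mathsf{end}}\vee{!\mathsf{lose}}(k).S_k)$$

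The map pairing $C_k$ with $S_k$ is coherent, and the rules give

$$x:C_3\vdash^3\mathit{Player}\langle x\rangle\qquad x:S_3,\,y:C_8\vdash^6\mathit{Fwd}\langle x,y\rangle\qquad y:S_8\vdash^5\mathit{Machine}\langle y\rangle$$

On its $\mathsf{lose}$ branch the machine resets its rank to 14 and pays 8. The forwarder spends 5 on one more round and passes 3 to the player. The main process has rank 16. ⌟

**Example 2.7.** In Example 1.6, give $y$ the type $?\{U_0(a_0).T_0,\ U_1(a_1).T_1\}$, where $U_i=T_i={?i}.{?\mathsf{end}}$ and the ghost of $a_i$ is $i$. The continuation of $\mathit{Recv}$ is then checked once for each bit. ⌟

**Example 2.8.** Finite derivations are not confined to finite-state programs. The process

$$\mathit{Nest}(x)\triangleq(s)(\mathit{Nest}\langle s_1\rangle\mid\mathsf{wait}\ s_2.\mathsf{close}\ x)\oplus\mathsf{close}\ x$$

can open arbitrarily many sessions, and $x:{!\mathsf{end}}\vdash^2\mathit{Nest}\langle x\rangle$ has a finite derivation. ⌟

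## 3 Correctness - Soundness

A *typed configuration* is a network with a derivable judgment for each thread and a coherent state $(M_s,Q_s)$ over the roles of each open session $s$, subject to two conditions.

- An endpoint $s_p$ held by a thread has type $M_s(p)$ in its judgment.
- The queues $Q_s$ list the messages of $s$ in order. A tag $m$ appears as some $m(a)$, and an endpoint $t_q$ as some $U(a)$ with $U=M_t(q)$.

Its *measure* is the sum of the ranks of its threads and the potentials in its queues.

**Lemma 3.1 (Subject Reduction).** Every step from a typed configuration leads to a typed configuration. The measure decreases on every step other than a choice, and on at least one branch of every choice.

*Proof.* The cases of call, choice and open follow directly from their rules.

For a send, perform the transition of the session state given by the action in the thread's rule. The potential $|a|$ moves to the queue, and $k+|a|<n$.

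For a receive, (C1) shows that the front label is some $b_j(a_j)$ of the action in the thread's rule. Perform that transition and use the $j$-th premise, renaming $x$ if an endpoint is received. The measure decreases because $k_j<n+|a_j|$.

For an end step, apply (C2) to the actions in the rules of the consumed threads. Only its last alternative is possible, so the notes of the closing threads form some $\bar a\in J$. The continuation has rank $k_{\bar a}<n+|\bar a|$, and $|\bar a|$ is at most the total rank of the closing threads.

Transitions preserve coherence, and the type of a queued endpoint cannot change. Contexts list exactly the free channels, so no endpoint is dropped, and Lemma 1.3 gives a network. ∎

**Lemma 3.2 (Deadlock Freedom).** Every typed configuration other than $\mathsf{done}$ has a step.

*Proof.* We may assume that no thread begins with a call, choice, open or send. If there were no session, the network would be a single thread without channels, hence $\mathsf{done}$. So there is a session, and every thread holds an endpoint and has a subject.

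Direct the edge of an endpoint $s_p$ towards $s$ if $s_p$ is the subject of a thread, and away from $s$ otherwise. A finite directed tree has a sink. Every thread has an outgoing edge, so the sink is a session $s$, all of whose endpoints are subjects.

Apply (C2) to the actions in the rules of these threads. Either the end step is enabled, or an input faces a non-empty queue. In the latter case the receive is enabled by (C1) and the input rule. ∎

*Proof of Theorem 2.4, "if".* By Lemma 3.1 every reachable configuration is typed. By Lemmas 3.1 and 3.2, a typed configuration other than $\mathsf{done}$ has a step that decreases its measure. Induction on the measure gives a run to $\mathsf{done}$. ∎

## 4 Correctness - Completeness

We first let each thread select a preferred branch using only local data. We then assign weights to tokens so that preferred steps lose weight. Finally, we construct types that describe these data.

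### 4.1 Strategies

A *decoration* gives each token a *datum* from a countable set $D$. The initial thread has a fixed datum. The data produced by a step are a function of the data consumed, the kind of step, the number of tokens produced and, for a choice, the branch taken. Decorations do not affect which steps are enabled, and Lemma 1.4 holds for decorated runs.

A *strategy* is a decoration with a map $D\to\{1,2\}$ giving the preferred branch of a choice. Taking the other branch is a *deviation*, and a run without deviations is *faithful*. A strategy is *winning* if every reachable decorated configuration has a faithful run to $\mathsf{done}$. This includes configurations reached through deviations.

**Lemma 4.1 (Determinacy).** If $C$ has a faithful run of length $\ell$ to $\mathsf{done}$, then every faithful run from $C$ extends to one of length $\ell$ ending in $\mathsf{done}$.

*Proof.* It suffices to show that a faithful step $C\to C'$ leaves a faithful run of length $\ell-1$ from $C'$ to $\mathsf{done}$. We use induction on $\ell$.

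Let $C\to C_1$ start the given run. If the two steps coincide, we are done. Otherwise Lemma 1.4(2) gives faithful steps $C_1\to C''$ and $C'\to C''$. By induction, $C''$ reaches $\mathsf{done}$ in $\ell-2$ faithful steps. ∎

We denote this length by $\ell(C)$.

Our first decoration consists of *addresses*. The initial thread has the empty address. The $i$-th token produced by a step has address $\delta i$, where $\delta$ is the address of the consumed thread, or of the waiting thread in an end step. A token is consumed at most once, so distinct tokens of a run have distinct addresses.

A *prescription* is a finite partial map from addresses to $\{1,2\}$. A run *obeys* it if every choice at an address in its domain takes the prescribed branch.

**Lemma 4.2.** In a fairly terminating program, for every reachable $C$ and every prescription $\pi$, some run from $C$ to $\mathsf{done}$ obeys $\pi$. The same holds with synchronous steps throughout.

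*Proof.* Take a run from $C$ to $\mathsf{done}$. If it disobeys $\pi$, cut it before the first offending choice, take the prescribed branch, and continue with a new run to $\mathsf{done}$. Repeat as needed. Each correction consumes a different address in the domain of $\pi$, so there are finitely many corrections. ∎

**Lemma 4.3.** Every fairly terminating program has a winning strategy.

*Proof.* Use addresses as data. Enumerate the reachable decorated configurations as $C_1,C_2,\dots$, and enumerate the addresses. Let $\pi_0$ be empty.

Given $\pi_{i-1}$, take a run from $C_i$ to $\mathsf{done}$ that obeys it. Obtain $\pi_i$ by adding the choices of this run and, if still unassigned, an arbitrary value at the $i$-th address. The union of the $\pi_i$ is a winning strategy. ∎

### 4.2 Finite Strategies

Addresses are unbounded. To get finite data, we need a finite supply of identities that never runs out, even if threads are created and destroyed forever.

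Let the program be finite-state, let $k$ bound the number of tokens in a reachable configuration, and put $K=c^k$. The initial thread owns the *slots* $1,\dots,K$. Each step collects the slots of the tokens it consumes and deals them in increasing order, round robin, to the tokens it produces. Thus each slot always has exactly one owner.

**Lemma 4.4 (Slots).** Every token of every run owns at least one slot.

*Proof.* The claim is clear for the initial thread. For any other token $\tau$, restrict the run to the causal past of the step producing $\tau$.

Call a token *useful* if it is $\tau$ or is consumed in this run. Every step produces a useful token. Tokens that are not useful survive to the final configuration, so at most $k$ steps produce one.

Let $\nu$ count the slots owned by the useful tokens currently present. Initially $\nu=c^k$. A step producing only useful tokens leaves $\nu$ unchanged. Any other step, dealing $r$ slots, leaves at least

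$$\nu-r+\lfloor r/c\rfloor\ \ge\ \lfloor\nu/c\rfloor.$$

Hence $\nu\ge1$ at the end, when $\tau$ is the only useful token present. ∎

**Lemma 4.5.** Every finite-state, fairly terminating program has a winning strategy with finitely many data.

*Proof.* A choice *belongs* to the least slot of the thread making it, which exists by Lemma 4.4. We give each slot $j$ a non-empty word $z_j$ over $\{1,2\}$ and a cyclic pointer into $z_j$, which travels with the slot. A choice belonging to $j$ prefers the letter under the pointer, and advances the pointer whichever branch it takes.

We choose the words in order. Let $\mathcal R_j$ be the finite set of reachable configurations, decorated with all slots and with the pointers of slots $1,\dots,j$. Call a run *$j$-faithful* if it does not deviate at choices belonging to these slots. We maintain the invariant that every member of $\mathcal R_j$ has a $j$-faithful run to $\mathsf{done}$. For $j=0$ this is fair termination.

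Assume the invariant for $j-1$. A run *spells* the sequence of branches it takes at choices belonging to $j$. We claim:

> (∗) For every $C\in\mathcal R_{j-1}$ and every word $z$, some $(j-1)$-faithful run from $C$ either spells $z$, or reaches $\mathsf{done}$ and spells a prefix of $z$.

This is trivial for the empty word. Otherwise take a $(j-1)$-faithful run to $\mathsf{done}$. If it has no choice belonging to $j$, it suffices. If it has one, cut the run before the first such choice, follow the first letter of $z$, and use induction on the length of $z$.

Call $z$ *good for $C$* if some $(j-1)$-faithful run from $C$ reaches $\mathsf{done}$ and spells a prefix of $z$. By (∗) and the invariant, every word has an extension that is good for $C$. Extensions of good words are good. Treating the members of $\mathcal R_{j-1}$ in turn, we obtain a non-empty word $z_j$ that is good for all of them.

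Now take $C\in\mathcal R_j$ and apply (∗) to the suffix of $z_j$ starting at the pointer. The resulting run is $j$-faithful. It either reaches $\mathsf{done}$ or returns the pointer to the start of $z_j$, in which case goodness supplies a $j$-faithful continuation to $\mathsf{done}$. This proves the invariant for $j$. At $j=K$ the strategy is winning. ∎

### 4.3 Measure

A *local measure* is a strategy with a weight function $w:D\to\mathbb N$ such that every reachable step other than a deviation produces less total weight than it consumes.

**Lemma 4.6.** Every fairly terminating program has a local measure. If the program is finite-state, $D$ can be chosen finite.

*Proof.* Start from a winning strategy. Give the initial thread *clock* $0$. The clock of a step, and of the tokens it produces, is one more than the largest clock it consumes.

There are at most $c^i$ tokens of clock $i$ in a run, and each step of clock $i+1$ consumes one of them. Runs whose steps all have clock at most $L$ therefore have bounded length, and reach finitely many configurations. Let $\Phi(L)$ be the maximum of $\ell(C)$ over these configurations.

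Extend the data with the clock and a natural number called *fuel*.

- The initial thread has fuel $\Phi(0)$.
- A deviation of clock $L$ produces a thread with fuel $\Phi(L)$.
- Any other step gives each product fuel $\max(F-1,0)$, where $F$ is the largest fuel it consumes.

We claim that $F\ge1$ at every step $g$ that is not a deviation. Restrict the run to the causal past of $g$. Let $X$ consist of its deviations and their causes, and let $L$ be the largest clock of a deviation, or $0$ if there is none. All steps in $X$ have clock at most $L$. Move $X$ to the front of the run. The remaining steps form a faithful run, so by Lemma 4.1 there are at most $\Phi(L)$ of them.

There is a chain $g_1,\dots,g_r=g$ in which each step consumes a product of the previous one, and $g_1$ consumes the product of a deviation of clock $L$, or the initial thread if there is no deviation. All $g_i$ have clock above $L$, so they lie outside $X$ and $r\le\Phi(L)$. By induction, $g_i$ consumes a token with fuel at least $\Phi(L)-i+1$. This proves the claim.

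Give a token of fuel $F$ the weight $(c+1)^F$. A step other than a deviation then consumes weight at least $(c+1)^F$ and produces at most $c(c+1)^{F-1}$.

In the finite-state case, start from Lemma 4.5 and replace $\Phi$ by the maximum of $\ell(C)$ over all reachable decorated configurations. The argument is unchanged, clocks need not be stored, and fuel is bounded. ∎

### 4.4 Types

Fix a fairly terminating program and a local measure. Let $\mathcal R$ be the set of reachable decorated configurations. Its members are networks, each can reach $\mathsf{done}$, and $\mathcal R$ is closed under steps.

**Sides.** Cutting the edge of an endpoint $e$ in a network leaves two trees. The *far side* contains the session of $e$, and the *near side* contains its holder. A side records the place of the cut and the role of $e$, and is taken up to renaming.

A near side $N$ and a far side $F$ with the same role can be glued into a network $N\cdot F$, keeping their session names apart. For a set $X$ of near sides, put

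$$X^\perp=\{F : N\cdot F\in\mathcal R\text{ for all }N\in X\}$$

and define $B^\perp$ symmetrically for a set $B$ of far sides. Note that $X\subseteq X^{\perp\perp}$.

An *index* is a non-empty set of far sides with one common role. It expresses what the holder of an endpoint may assume about the rest of the network.

**Indexed Threads and Sessions.** An *indexed thread* $\theta$ is a thread with a datum and an index $B_e$, of the appropriate role, for each of its endpoints. These endpoints belong to distinct sessions.

An *indexed session* $\Sigma$ has an index $B_p$ for each role, and queues of *entries*. An entry is either $(m,d)$, a tag with datum $d$, or $(B,d)$, an endpoint with index $B$ and datum $d$.

We *fill* a held or queued endpoint by gluing on a member of its index. We fill a role $p$ of $\Sigma$ by gluing on a member of $B_p^\perp$. An indexed thread or session is *good* if it has a complete filling and all its complete fillings belong to $\mathcal R$.

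Let $X(\theta,e)$ be the set of near sides obtained by filling all endpoints of $\theta$ except $e$. To *reindex* $e$ is to give it, and the corresponding role of its session, the index $X(\theta,e)^\perp$. We say that $\theta$ *matches* $\Sigma$ at $e$ if $e$ has role $p$ and $B_e=B_p$.

**Lemma 4.7 (Gluing).** Plug threads $\theta_p$ into some roles $p$ of a session $\Sigma$, through endpoints $e_p$. Let $\mathcal N$ be the set of networks obtained by filling all remaining places.

1. If $\Sigma$ and the $\theta_p$ are good, and each $\theta_p$ matches $\Sigma$ at $e_p$, then $\emptyset\ne\mathcal N\subseteq\mathcal R$.
2. If $\emptyset\ne\mathcal N\subseteq\mathcal R$, then $\Sigma$ and the $\theta_p$ are good after all the $e_p$ are reindexed.

*Proof.* Write $X_p=X(\theta_p,e_p)$. For item 1, goodness of $\theta_p$ gives $\emptyset\ne X_p\subseteq B_p^\perp$. The members of $\mathcal N$ are therefore fillings of $\Sigma$, and at least one exists.

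For item 2, fix $p$. Every way of filling the places outside role $p$ gives a far side in $X_p^\perp$. Hence $X_p^\perp$ is not empty, and $\theta_p$ is good by the definition of $\perp$. Moreover, role $p$ can be filled from $X_p^{\perp\perp}$ instead of $X_p$ without leaving $\mathcal R$. Making this replacement for one role after another shows that $\Sigma$ is good. ∎

Let $\mathcal G$ be the least set of indexed threads and sessions that contains the initial thread and is closed under the following rules. Data are computed by the decoration, and indices are inherited unless stated otherwise.

- **(G1)** If $\theta\in\mathcal G$ begins with a call or a choice, its reducts are in $\mathcal G$.
- **(G2)** If $\theta\in\mathcal G$ opens a session, the new threads and the new session are in $\mathcal G$, with the new endpoints reindexed.
- **(G3)** Suppose $\theta,\Sigma\in\mathcal G$ match at the subject $e$ of $\theta$, and $\theta$ is an output, or an input whose queue in $\Sigma$ is not empty. Then the thread and session resulting from the step are in $\mathcal G$, with $e$ reindexed. A delegated endpoint keeps its index.
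- **(G4)** Suppose $\Sigma\in\mathcal G$ has empty queues, and each of its roles is matched by the subject of a thread in $\mathcal G$, one waiting and the others closing. Then the continuation of the waiting thread is in $\mathcal G$.

**Lemma 4.8.** These rules are well defined, and every member of $\mathcal G$ is good.

*Proof.* We use induction on the generation of $\mathcal G$. The initial thread is good.

For any rule, consider the networks obtained by filling its premises, after plugging the threads into $\Sigma$ in (G3) and (G4). Such networks exist and belong to $\mathcal R$, by the induction hypothesis and Lemma 4.7(1).

The step is enabled in these networks. This needs proof only for an input. If the front message did not fit, the thread could never move, since no other thread can remove that message. Then $\mathsf{done}$ would be unreachable.

By Lemma 1.3 the step drops no endpoint. Its results belong to $\mathcal R$. For (G1) and (G4), these results are exactly the fillings of the product. For (G2) and (G3), they are exactly the fillings of the resulting session with the resulting threads plugged in, and Lemma 4.7(2) applies. ∎

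The set $\mathcal G$ is countable. Each index is created together with a session in $\mathcal G$ that carries it, so every thread in $\mathcal G$ matches some session in $\mathcal G$ at each of its endpoints. In (G3), the resulting thread depends only on $\theta$ and, for an input, on the entry consumed.

**From Indices to Types.** Fix an injective numbering $\#$ of the data and entries occurring in $\mathcal G$. We define a type $T(B)$ for each index by corecursion. For a datum $d$ and an entry $\varepsilon$, put

$$
a(d)=(\#d,w(d))\qquad
\lambda(\varepsilon)=\begin{cases}m\,(\#\varepsilon,w(d))&\text{if }\varepsilon=(m,d)\\ T(B)\,(\#\varepsilon,w(d))&\text{if }\varepsilon=(B,d)\end{cases}
$$

Each $\theta\in\mathcal G$ with a subject determines an action $\alpha(\theta)$.

- If $\theta$ closes and has datum $d$, then $\alpha(\theta)={!\mathsf{end}}(a(d))$.
- If $\theta$ waits, then $\alpha(\theta)={?\mathsf{end}}(J)$. Here $J$ collects the families $(a(d_q))_q$ given by the closing threads in the instances of (G4) where $\theta$ waits.
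- If $\theta$ sends the entry $\varepsilon$ to $q$ and its subject gets the new index $B'$, then $\alpha(\theta)=q!\lambda(\varepsilon).T(B')$.
- If $\theta$ receives from $p$, then $\alpha(\theta)=p?\{\lambda(\varepsilon).T(B'_\varepsilon)\}_\varepsilon$. Here $\varepsilon$ ranges over the entries consumed by $\theta$ in instances of (G3), and $B'_\varepsilon$ is the resulting index of the subject.

Distinct entries have distinct ghosts, so the labels of an input are distinct. Finally, let

$$T(B)=\bigvee\{\alpha(\theta) : \theta\in\mathcal G\text{ has a subject with index }B\}.$$

For $\Sigma\in\mathcal G$, let $[\Sigma]$ be the session state with types $T(B_p)$ and with queues obtained by applying $\lambda$ to the entries.

**Lemma 4.9 (Coherence).** Every state reachable from $[\Sigma]$ has the form $[\Sigma']$ with $\Sigma'\in\mathcal G$, and $[\Sigma]$ is coherent.

*Proof.* Every action of $T(B_p)$ is $\alpha(\theta)$ for some $\theta\in\mathcal G$ matching $\Sigma$ at its subject. If the action is an output, or an input facing a non-empty queue, then (G3) applies to $\theta$ and $\Sigma$. For an input, this puts the front label among the labels of $\alpha(\theta)$, which is (C1). In both cases the transition leads to $[\Sigma']$, where $\Sigma'$ is the session produced by (G3).

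It remains to check (C2) for each $\Sigma\in\mathcal G$. Select actions $\alpha(\theta_p)$, one for each role. By Lemma 4.7(1), some network in $\mathcal R$ contains $\Sigma$ with all the $\theta_p$ plugged in.

On a run from this network to $\mathsf{done}$, consider the first step that consumes one of the $\theta_p$. Earlier steps cannot alter the queues of $\Sigma$, so this step is enabled from the start. It is a send, a receive from a non-empty queue, or the end step. In the last case, (G4) puts the notes of the closing threads in $J$. ∎

### 4.5 Completeness

*Proof of Theorem 2.4, "only if".* Take the local measure of Lemma 4.6. To each $\theta\in\mathcal G$, with process $P$, datum $d$ and indices $B_e$, associate the judgment

$$\big(e:T(B_e)\big)_{e\in\mathrm{ch}(P)}\ \vdash^{w(d)}\ P.$$

We show that these judgments form a derivation. Use the typing rule for the shape of $P$. If $\theta$ has a subject, use the action $\alpha(\theta)$, which belongs to the type of that subject.

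By construction, the premises are the judgments of the threads that (G1)–(G4) produce from $\theta$. The labels of an input fit the process by Lemma 4.8, and new sessions are coherent by Lemma 4.9. For a closing thread, $|a(d)|=w(d)$.

Every other numerical side condition says that a step produces less weight than it consumes. That step occurs in a member of $\mathcal R$, as shown in the proof of Lemma 4.8. The inequality therefore holds by the definition of local measure, using the preferred branch in the case of a choice.

The judgment of the initial thread types the program. ∎

*Proof of Theorem 2.5.* By Lemma 4.6 we can take $D$ finite, so $\mathcal R$ is finite. Every index is $X^\perp$ for a non-empty $X$, and hence is a set of sides of members of $\mathcal R$. There are finitely many such sets.

Every good thread or session is a vertex of a member of $\mathcal R$ with indices attached. Thus $\mathcal G$ is finite up to renaming, the types are regular, and there are finitely many judgments. By Lemma 4.9, finitely many session states are reachable. ∎

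**Remark 4.10.** The general construction is effective. For a fairly terminating program, the strategy of Lemma 4.3 and the function $\Phi$ are computable by search. The rules for $\mathcal G$ only test indices for equality. If we represent each index $X(\theta,e)^\perp$ by the finite term defining it, the same proof yields a recursively enumerable derivation. ⌟

## 5 Synchronous Sessions

**Theorem 5.1.** Every synchronously fairly terminating program is fairly terminating, and hence well typed.

*Proof.* Let $\rho$ be a finite asynchronous run of the program. Its choices form a prescription. By the synchronous version of Lemma 4.2, some synchronous run from the initial configuration to $\mathsf{done}$ obeys this prescription.

The two runs agree at every address where both make a choice, so they are faithful to a common strategy on addresses. By Lemma 4.1, $\rho$ extends to $\mathsf{done}$. ∎

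Consequently, *any* type system that is sound for synchronous fair termination in this calculus is also sound asynchronously, and accepts only programs that ours accepts. This applies to the binary and multiparty systems of [1, Theorems 4.2.1 and 5.2.1], subject to Remark 5.3 below.

The converse of Theorem 5.1 fails for two threads that each send to the other before receiving. To characterize synchronous fair termination, we type each communication as a handshake. Let $\mathsf{ack}$ be a fresh tag, and define $P^\sharp$ homomorphically except for

$$
\begin{aligned}
(u[p]!v.P)^\sharp&=u[p]!v.\,u[p]?\mathsf{ack}.P^\sharp\\
(u[p]?\{m_i.P_i\}_i)^\sharp&=u[p]?\{m_i.\,u[p]!\mathsf{ack}.P_i^\sharp\}_i\\
(u[p]?(x).P)^\sharp&=u[p]?(x).\,u[p]!\mathsf{ack}.P^\sharp
\end{aligned}
$$

**Theorem 5.2.** A program $P$ is synchronously fairly terminating if and only if $P^\sharp$ is well typed. If such a $P$ is also synchronously finite-state, then $P^\sharp$ has a finite derivation.

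*Proof.* In a run of $P^\sharp$, the sender of an ordinary message waits until that message is acknowledged. Each endpoint therefore has at most one unacknowledged message. Each acknowledgment enters an empty queue, whose receiver is waiting for it.

From a reachable configuration $E$ of $P^\sharp$, recover a configuration $C(E)$ of $P$ as follows. Put each queued ordinary message back in front of its sender. Erase queued acknowledgments and the remaining prefixes of handshakes whose message has been received. Then undo the translation.

Sending an ordinary message, or sending or receiving an acknowledgment, leaves $C(E)$ unchanged. Every other step of $E$ is a synchronous step of $C(E)$.

Conversely, completing the pending acknowledgments in $E$ gives $C(E)^\sharp$ with some outputs already queued. From there, every synchronous step of $C(E)$ can be matched. Also, $C(E)=\mathsf{done}$ exactly when $E=\mathsf{done}$.

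It follows that $P$ is synchronously fairly terminating if and only if $P^\sharp$ is fairly terminating. Each configuration of $P$ arises from finitely many $E$, so finiteness of the state space transfers to $P^\sharp$. Theorems 2.4 and 2.5 conclude the proof. ∎

**Remark 5.3.** The multiparty rules of [1] must be read with the rule and the corule for $\oplus$ selecting the *same* branch, as the binary rules explicitly require. Otherwise, in the syntax of [1], the process

$$A(x)\triangleq A\langle x\rangle\oplus x?\{\mathsf{play}.\lceil x\rceil x!\mathsf{lose}.A\langle x\rangle,\ \mathsf{quit}.\mathsf{close}\ x\}$$

is typable as a slot machine that can answer $\mathsf{win}$. Its left branch gives it rank 0, while its right branch supplies the finite derivation through $\mathsf{quit}$. Composed with a player who waits to win, it never terminates. ⌟

## 6 On Finite Derivations

**Proposition 6.1.** Fair termination is $\Pi^0_2$-complete. Some fairly terminating program has no derivation with finitely many judgments and regular types.

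*Proof.* Definition 1.1 has the form "for every finite run there is a finite continuation", so it is $\Pi^0_2$. For hardness we reduce from the $\Pi^0_2$-complete problem of whether a register machine halts on every input [23]. We may assume that the machine empties its registers before halting.

Represent a register by an endpoint leading to a chain of cells:

$$\mathit{Zero}(x)\triangleq x!\mathsf{zero}.\mathsf{close}\ x\qquad\mathit{Succ}(x,y)\triangleq x!\mathsf{succ}.x!y.\mathsf{close}\ x$$

Each instruction becomes a definition with the registers as parameters. We display only the register $y$ concerned. An increment with successor instruction $L$ is

$$(s)(\mathit{Succ}\langle s_1,y\rangle\mid L\langle s_2\rangle)$$

and a test-and-decrement with successor instructions $L$ and $L'$ is

$$y?\{\mathsf{zero}.\mathsf{wait}\ y.(s)(\mathit{Zero}\langle s_1\rangle\mid L\langle s_2\rangle),\ \ \mathsf{succ}.y?(z).\mathsf{wait}\ y.L'\langle z\rangle\}.$$

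The halt instruction receives $\mathsf{zero}$ from each register, waits on it, and finally becomes $\mathsf{done}$.

The program creates empty registers, then repeatedly chooses between incrementing the input register and starting the machine. There are no other choices. By Lemma 4.1, once the machine has started, $\mathsf{done}$ is reachable exactly when the machine halts on the chosen input. The program is thus fairly terminating exactly when the machine is total.

Coherence of regular types is a $\Pi^0_1$ property. Having a derivation with finitely many judgments and regular types is therefore $\Sigma^0_2$. This property implies fair termination, and cannot coincide with a $\Pi^0_2$-complete one. ∎

In particular, no sound and complete type system for this calculus has decidable, or even recursively enumerable, typability.

## 7 Related Work

**Fair Termination of Sessions.** The calculus and the target property come from [1, 2, 3]. The closest type systems are those of Dagnino and Padovani [5] and of Padovani and Zavattaro [6], which use measures on types to prove fair termination. Potentials carried by session messages go back to Das, Hoffmann and Pfenning [11].

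Our soundness proof follows this line of work. It combines the method of helpful directions [17] with the tree topologies of logic-based calculi [22]. Our contribution is the converse for the whole calculus, together with its finite-state form. Both [5] and [6] concern binary sessions. We also do without the casts and fair subtyping of [1], and without the global validity condition of [4].

**Completeness.** Van Glabbeek, Höfner and Horne [8] characterize lock freedom of a single synchronous session by typing. Pischke and Yoshida [9] prove that global types and direct checks on local types accept the same live sessions. Neither result involves delegation or session creation. Bravetti, Padovani and Zavattaro [7] completely characterize fair asynchronous refinement, which is a relation between binary session types rather than a property of programs.

**Session Types.** Defining coherence through the transitions of a session follows Scalas and Yoshida [10]. Internal choice as a union type appears in [13]. Ghosts are related to proof-irrelevant messages [12] and to auxiliary variables [15].

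**Proof Techniques.** The orthogonality of Section 4.4 is in the style of Girard [14], and the generation of $\mathcal G$ resembles thread-modular reachability [16]. Lemma 4.1 is a form of Kahn's determinacy [18], and the clocks are Lamport's [19]. The construction of one word in Lemma 4.5 is akin to the terminating patterns of Esparza, Gaiser and Kiefer [20]. Splitting slots recalls credit distribution in termination detection [21]. The handshake translation is a standard device [24].

## Postludium

In this calculus, fair termination always has a proof made of local checks. Acyclicity makes per-endpoint types sufficient for safety, and natural-number potentials are sufficient for liveness. Such a proof is finite for finite-state programs, and is sometimes necessarily infinite otherwise.

### Future Work

Our constructions make no attempt to keep types or potentials small, so practical inference remains open. We have also not shown that every infinite-state program accepted by the earlier systems has a *finite* derivation in ours. Mixed choice and cyclic dependencies between sessions lie outside the calculus, and would require replacements for Lemmas 4.1 and 4.7, respectively.
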